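\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\f}{\mathfrak f}
\newcommand{\rr}{\mathfrak r}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\Bbbk}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{The subgroups determined by the ideals
$\mathfrak r\mathfrak f^n\mathfrak s$ in a free group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ and $S$ be non-trivial normal subgroups of a free group $F$. It is
shown that $F\cap(1+\rr\f^n\s)$ is, for every $n$, the isolator of a certain
explicit product of commutator subgroups if and only if the rational graded
Lie algebra of $RS/(R\cap S)$ embeds naturally in that of $F/(R\cap S)$. This
includes the cases $RS=F$ and $R=S$. The primes occurring in the torsion are
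controlled. For arbitrary $R$, $S$ and $n$, the subgroup is identified by the
same formula in $F*F$.
\end{abstract}
\maketitle

\noindent Key words and phrases: Free group ring, Fox subgroup, relation
module, free Lie algebra.

\noindent MSC2020: 20C05, 20C07, 20E05, 17B01.

\section{Introduction}

Let $F$ be a free group. For a normal subgroup $R$ of $F$, write
$\rr=(R-1)\mathbb Z[F]$, write $R'$ for the derived subgroup, and write
$\sqrt R$ for the set of elements having a positive power in $R$. A classical
question asks which subgroups of $F$ are determined by products of such
ideals \cite{G}. For two normal subgroups $R,\,S$, we study the series
$$D_n:=F\cap(1+\rr\f^n\s),\qquad n\ge0 .$$
Enright proved that $D_0=(R\cap S)'$ (\cite{G}, Theorem 1.6, p.\,3). The next
term was studied by C.~K.~Gupta \cite{CK1}. Mikhailov and Passi \cite{MP1}
showed that $D_1=\sqrt{K_1}$, where
$$K_1=[R'\cap S',\,R\cap S][R'\cap S,\,R'\cap S][R\cap S',\,R\cap S'],$$
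and that
$D_1/K_1\cong L_1{\sf SP}^2\bigl(\frac{R\cap S}{(R'\cap S)(R\cap S')}\bigr)$.
For $n\ge2$, the results known to us concern two special cases. The case
$R=F$ is the Fox problem, solved by Yunus, Hurley and N.~Gupta (see \cite{Y},
\cite{H}, \cite[Chapter III]{G}, and \cite{MP3} for the torsion when $n=2$).
The case $R=S$, $n=2$ is due to C.~K.~Gupta \cite{CK2}; it is extended to
certain other products of four ideals in \cite{MP2}.

We define, for every $n$, a product $K_n$ of commutators of the subgroups
$\gamma_{i+1}(R)\cap\gamma_k(F)\cap\gamma_{j+1}(S)$. We prove that
$D_n=\sqrt{K_n}$ whenever $RS/(R\cap S)\to F/(R\cap S)$ is rationally
injective on the lower central quotients of weight less than $n$, and we
bound the set of primes occurring in $D_n/K_n$ (Theorem \ref{main}). The
hypothesis is empty for $n=1$ and automatic for $RS=F$, so the theorem
contains both the equality $D_1=\sqrt{K_1}$ and a solution of the Fox problem.
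For arbitrary $R,\,S$ and $n$, it identifies $F\cap(1+\rr(\rr+\s)^n\s)$
(Corollary \ref{cor}) and, after an enlargement of $F$, the subgroup $D_n$
itself (Theorem \ref{all}).

It is natural to hope that $D_n=\sqrt{K_n}$ holds in $F$ with no hypothesis.
This is false for every $n\ge2$. In fact, the injectivity condition is
necessary for the formula to hold for all $n$ (Theorem \ref{converse}).

\section{Preliminaries}

Let $\kk$ be a subring of $\mathbb Q$; thus submodules of free $\kk$-modules
are free. Tensor products of $\kk$-modules are taken over $\kk$. For a group
$\Gamma$, let $\Delta(\Gamma)$ be the augmentation ideal of $\kk[\Gamma]$,
and put
$\gr_i\Gamma=\kk\otimes_{\mathbb Z}\gamma_i(\Gamma)/\gamma_{i+1}(\Gamma)$.
Commutators and Lie brackets are left-normed, and $[u,v]=u^{-1}v^{-1}uv$.

By Quillen's theorem \cite{Q}, the natural epimorphism from the enveloping
algebra $U(\gr\Gamma)$ to $\bigoplus_i\Delta(\Gamma)^i/\Delta(\Gamma)^{i+1}$
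is an isomorphism when $\kk=\mathbb Q$. For a free group $E$, by the theorem
of Magnus and Witt, it is an isomorphism for every $\kk$, and $\gr E$ is the
free Lie algebra on $\gr_1E$. We view a free Lie algebra inside the tensor
algebra, of which it is a direct summand as a $\kk$-module.

Let $N$ be normal in $E$, and put $\Gamma=E/N$, $V=\gr_1N$ and
$M_E=\Delta(E)/\Delta(N)\Delta(E)$. Write $du$ for the class of $u-1$ in
$M_E$. Then $M_E$ is a free left $\kk[\Gamma]$-module on the elements $dx$,
where $x$ runs over a basis of $E$, and we have the relation sequence
(see \cite{Gr})
\begin{equation}\label{rel}
0\to V\xrightarrow{\ d\ }M_E\xrightarrow{\ \epsilon\ }\Delta(\Gamma)\to0 .
\end{equation}
The first lemma is a standard consequence of the Poincar\'e--Birkhoff--Witt
(PBW) theorem.

\begin{lemma}\label{pbw}
Suppose that $\gr_i\Gamma$ is $\kk$-free for $i\le c$. Then, for
$0\le i\le c$,

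{\rm(a)} $\Delta(\Gamma)^i/\Delta(\Gamma)^{i+1}=U(\gr\Gamma)_i$, and this
module is free;

{\rm(b)} $V\cap\Delta(\Gamma)^iM_E$ is spanned by the $du$ with
$u\in N\cap\gamma_{i+1}(E)$.
\end{lemma}

\begin{proof}
The module $U(\gr\Gamma)_i$ is free by PBW, and the kernel of Quillen's map
is torsion. This gives (a).

Let $L=\gr E$, let $J$ be the kernel of $L\to\gr\Gamma$, and let $U^+$ denote
the positive part of an enveloping algebra. In degrees $\le c$, the algebra
$U(L)$ is a free left $U(J)$-module on a homogeneous basis containing $1$.
Hence, in these degrees,
$$J\cap JU^+(L)=J\cap JU^+(J)=[J,J].$$
The elements listed in (b) clearly lie in $\Delta(\Gamma)^iM_E$. Conversely,
let $v\in V\cap\Delta(\Gamma)^iM_E$ with $i\ge1$. By induction on $i$, up to
a unit of $\kk$ we have $v=du$ with $u\in N\cap\gamma_i(E)$. By (a),
$$\Delta(\Gamma)^{i-1}M_E/\Delta(\Gamma)^iM_E=(U^+(L)/JU^+(L))_i ,$$
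so the class of $u$ in $L_i$ lies in $[J,J]$. Therefore
$u^q\in N'(N\cap\gamma_{i+1}(E))$ for some integer $q$ invertible in $\kk$,
which proves (b).
\end{proof}

The tensor product of filtered modules $B=B_0\supseteq B_1\supseteq\cdots$
and $C=C_0\supseteq C_1\supseteq\cdots$ is filtered by
$(B\otimes C)_k=\sum_pB_p\otimes C_{k-p}$. Suppose that $B$, $C$ and their
graded quotients of degree $<n$ are free. Then the filtrations split in these
degrees, and there $\gr(B\otimes C)=\gr B\otimes\gr C$. The same applies to
submodules $B^*\subseteq B$, $C^*\subseteq C$ with the induced filtrations.
Since $\gr B^*\otimes\gr C^*\to\gr B\otimes\gr C$ is injective in degrees
$<n$, we get
\begin{equation}\label{flat}
(B^*\otimes C^*)\cap(B\otimes C)_n=(B^*\otimes C^*)_n ,
\end{equation}
and likewise for several factors.

Fix $n\ge1$. A \emph{type} is a triple of integers $t=(i,k,j)$ with
$i,j\ge0$ and $k\ge1$. A sequence of types $t_p=(i_p,k_p,j_p)$,
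$1\le p\le m$, is \emph{admissible} if $m\ge2$ and
\begin{equation}\label{adm}
\min(i_p+j_m,\ i_m+j_p)+\sum_{l\ne p,\,m}k_l\ \ge\ n
\qquad\text{for all }p<m .
\end{equation}
The \emph{depth} of the sequence is $i_1+k_2+\dots+k_{m-1}+j_m$. If each
letter of an alphabet has a type, these terms apply to words and to
left-normed brackets.

The proof of the next lemma uses the cyclic Lie words of Kontsevich \cite{K}
and of Getzler and Kapranov \cite{GK}.

\begin{lemma}\label{lie}
Let $\tau$ be a homogeneous Lie polynomial of degree $m\ge2$ over $\kk$, all
of whose words have depth at least $n$. Then $\tau$ is a $\kk$-linear
combination of admissible left-normed brackets of $m$ letters.
\end{lemma}

\begin{proof}
We may assume that all words of $\tau$ are rearrangements of one word
$y_1\cdots y_m$, where $y_p$ has type $(i_p,k_p,j_p)$. Put
$$a_p=k_p-i_p,\qquad b_p=k_p-j_p,\qquad c=k_1+\dots+k_m-n .$$
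A rearrangement beginning with $y_p$ and ending with $y_q$ has depth $<n$
exactly when $a_p+b_q>c$. Join distinct $p,q\in\{1,\dots,m\}$ by an edge if
$a_p+b_q>c$ or $a_q+b_p>c$. Call $y_p$ \emph{isolated} if $p$ lies on no edge;
this depends only on the letter $y_p$. A left-normed bracket of
$y_1,\dots,y_m$, taken in any order, is admissible if its last letter is
isolated. So it suffices to show that
\begin{equation}\label{iso}
\tau=\sum_{y\ \mathrm{isolated}}[\lambda_y,\,y]
\end{equation}
for Lie polynomials $\lambda_y$ of the appropriate multidegrees.

This is clear if all letters are isolated, so suppose that $y_1$ is not. If
$a_p+b_q>c$ and $a_{p'}+b_{q'}>c$, then $a_p+b_{q'}>c$ or $a_{p'}+b_q>c$. Thus
any two disjoint edges are joined by an edge, and the non-isolated vertices
form a connected graph.

Assume first that the letters are distinct. Let $\langle\ \rangle$ denote
passage to cyclic words. Let $Z$ be the span of the
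$\langle\lambda\mu\rangle$, where $\lambda,\mu$ are Lie monomials which
together contain each letter once. For each $p$, an element $z\in Z$ can be
written uniquely as $\langle(\partial_pz)y_p\rangle$. The identity
$\langle[\lambda,\mu]\nu\rangle=\langle\lambda[\mu,\nu]\rangle$ shows that
$\partial_pz$ is a Lie polynomial. Every multilinear Lie polynomial in the
letters other than $y_p$ arises in this way. Moreover
$\sum_p[\partial_pz,y_p]=0$, since both $\sum_p(\partial_pz)y_p$ and
$\sum_py_p\partial_pz$ are obtained by replacing each cyclic word by the sum
of its rotations. We can therefore write $\tau=\sum_q[\partial_qz_q,y_q]$
with $z_q\in Z$, and then, for every $p$,
\begin{equation}\label{pot}
\tau=\sum_{q\ne p}[\partial_q(z_q-z_p),\,y_q].
\end{equation}
The terms of $\tau$ which begin with $y_p$ and end with $y_q$ are thus the
terms of $\partial_q(z_q-z_p)$ which begin with $y_p$, multiplied by $y_q$.
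A non-zero multilinear Lie polynomial involving $y_p$ has a term beginning
with $y_p$. Indeed, it is a combination of brackets
$[y_p,y_{p'},y_{p''},\dots]$, and the only word of such a bracket which
begins with $y_p$ is $y_py_{p'}y_{p''}\cdots$. Hence $a_p+b_q>c$ forces
$z_p=z_q$. By connectedness, \eqref{pot} with $p=1$ has the form \eqref{iso}.

If letters are repeated, apply this case to the full linearization of $\tau$
and identify the letters again. We find that a non-zero integer multiple of
$\tau$ lies in the image of the map
$\psi:(\lambda_y)\mapsto\sum_{y\ \mathrm{isolated}}[\lambda_y,y]$. It remains
to show that the cokernel of $\psi$ is torsion-free, and for this it is
enough that $\psi$ be injective modulo every prime. Take a family
$(\lambda_y)$ which is non-zero modulo a prime. Among the words occurring in
its reduction, choose one with the longest terminal segment of isolated
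letters, say the word $v$ of $\lambda_y$. All these words contain $y_1$, so
prefixing a letter does not lengthen that segment. Hence $vy$ cannot cancel
in $\sum_y(\lambda_yy-y\lambda_y)$.
\end{proof}

\section{The subgroup $F\cap(1+\mathfrak r\mathfrak f^n\mathfrak s)$}

Let $R,\,S$ be normal subgroups of a free group $F$, and let $n\ge1$. Set
$$N=R\cap S,\qquad \Pi=F/N,\qquad G=R/N,\qquad H=S/N,$$
so that $RS/N=G\times H$. A bar denotes the image in $\kk[\Pi]$. Let
$$\iota_i:\ \gr_i(RS/N)\to\gr_i(F/N)$$
be the natural map. For a type $t=(i,k,j)$, put
$N(t)=\gamma_{i+1}(R)\cap\gamma_k(F)\cap\gamma_{j+1}(S)$, and define
$$K_n:=\prod[N(t_1),\,N(t_2),\dots,N(t_m)],$$
the product being taken over all admissible sequences \eqref{adm}. Taking all
$t_p=(0,1,0)$ shows that $\gamma_{n+2}(N)\subseteq K_n$. A shorter expression
uses the Fox subgroups $F(i,R)=F\cap(1+\rr\f^i)=F\cap(1+\f^i\rr)$:
$$C_n:=\prod_{0\le i,j\le n}
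[F(i,R)\cap F(j,S),\ F(n-j,R)\cap F(n-i,S)].$$
Both $K_1$ and $C_1$ equal the subgroup displayed in the Introduction. We have
\begin{equation}\label{easy}
K_n\subseteq C_n\subseteq D_n=\sqrt{D_n}\subseteq N'.
\end{equation}
Indeed, $C_n\subseteq D_n$ follows from the identity
\begin{equation}\label{comm}
[u,v]-1=u^{-1}v^{-1}\bigl((u-1)(v-1)-(v-1)(u-1)\bigr).
\end{equation}
In an admissible sequence, entries greater than $n$ may be replaced by $n$.
Let $u=[u_1,\dots,u_{m-1}]$ with $u_p\in N(t_p)$. By \eqref{comm}, $u-1$ lies
in the sum of the products, in all orders, of the ideals generated by
$u_1-1,\dots,u_{m-1}-1$. So \eqref{adm} gives
$u\in F(n-j_m,R)\cap F(n-i_m,S)$, whence $K_n\subseteq C_n$. Finally, $F/D_n$
is torsion-free, because $F/D_0=F/N'$ is torsion-free and $D_l/D_{l+1}$
embeds in the free abelian group $\rr\f^l\s/\rr\f^{l+1}\s$.

Let $\{r_\alpha\}$ and $\{s_\beta\}$ be bases of $R$ and $S$. The ideals
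$\rr$ and $\s$ are free, on either side, on the $r_\alpha-1$ and the
$s_\beta-1$ (\cite{Gr}, Theorem 1, p.\,32). Hence
\begin{equation}\label{coord}
\rr\f^l\s=\bigoplus_{\alpha,\beta}(r_\alpha-1)\f^l(s_\beta-1),\qquad l\ge0 .
\end{equation}
Thus every element of $\rr\s$ has \emph{coordinates} in $\mathbb Z[F]$, and
it lies in $\rr\f^n\s$ exactly when they all lie in $\f^n$.

\begin{theorem}\label{main}
Let $\kk$ be a subring of $\mathbb Q$. Suppose that $\gr_i(RS/N)$ is
$\kk$-free for $i\le n$, and that $\iota_i$ is injective with $\kk$-free
cokernel for $i<n$. Then every element of $D_n/K_n$ has finite order
invertible in $\kk$.

In particular, if $\iota_i$ is injective over $\mathbb Q$ for all $i<n$, then
$$F\cap(1+\rr\f^n\s)=\sqrt{K_n}=\sqrt{C_n}.$$
\end{theorem}

\begin{proof}
As in the treatment of the Fox problem in \cite[Chapter III]{G}, we descend
along the lower central series of $N$. Here three filtrations of $V=\gr_1N$
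have to be handled at once.

Put $A=\kk[G\times H]$ and $I=\Delta(G\times H)$. By PBW, in degrees $<n$ the
algebra $U(\gr\Pi)$ is a free left $U(\gr(G\times H))$-module on a
homogeneous basis containing $1$. Lift the basis elements to elements
$b\in\Delta(\Pi)^{|b|}$, where $|b|$ is the degree, lifting $1$ to $1$.
Lemma \ref{pbw}(a) gives
\begin{equation}\label{free}
\kk[\Pi]/\Delta(\Pi)^k=\bigoplus_{|b|<k}(A/I^{k-|b|})\,b,\qquad
A\cap\Delta(\Pi)^k=I^k\qquad(k\le n).
\end{equation}
Filter group rings by the powers of their augmentation ideals, and filter
$M:=M_F$ by $M_0=M$ and $M_k=\Delta(\Pi)^{k-1}M$ for $k\ge1$. By \eqref{rel},
$V$ lies in each of $M_R$, $M_S$, $M$, compatibly with the natural maps
$M_R\to M\leftarrow M_S$. Set
$$P_i=V\cap\Delta(G)^iM,\qquad W_k=V\cap M_k,\qquad Q_j=V\cap\Delta(H)^jM .$$

\medskip\noindent
\emph{Step 1. Let $w\in D_n\cap\gamma_m(N)$ with $m\ge2$, and let
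$\tau\in\gr_mN\subseteq V^{\otimes m}$ be its class. Then}
\begin{equation}\label{lead}
\tau\in\sum_{i+k_2+\dots+k_{m-1}+j=n}
P_i\otimes W_{k_2}\otimes\dots\otimes W_{k_{m-1}}\otimes Q_j .
\end{equation}

For $u\in N$, write
$$u-1=\sum_\alpha(r_\alpha-1)\xi_\alpha(u)=\sum_\beta\eta_\beta(u)(s_\beta-1),
\qquad \xi_\alpha(u)\in\mathbb Z[R],\ \ \eta_\beta(u)\in\mathbb Z[S].$$
The maps $\bar\xi_\alpha$ and $\bar\eta_\beta$ are additive on $N$, and so
define linear maps $\xi:V\to\bigoplus_\alpha\kk[G]$ and
$\eta:V\to\bigoplus_\beta\kk[H]$. If $*$ is the involution induced by
inversion, then
$$du=\sum_\beta\bar\eta_\beta(u)\,ds_\beta
=-\sum_\alpha\bar\xi_\alpha(u)^*\,d(r_\alpha^{-1}).$$
Hence $\xi$ and $\eta$ are injective, and the filtrations which they induce
on $V$ are contained termwise in $(P_i)$ and $(Q_j)$ respectively. Put
$B=M^{\otimes(m-2)}$. By \eqref{flat}, it is enough to show that each element
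$$\tau_{\alpha\beta}:=(\bar\xi_\alpha\otimes1\otimes\bar\eta_\beta)(\tau)
\in\kk[G]\otimes B\otimes\kk[H]$$
has filtration at least $n$.

Write $\tau=\sum\pm\,du_1\otimes\dots\otimes du_m$ with $u_p\in N$, so that
$w-1\equiv\sum\pm(u_1-1)\cdots(u_m-1)$ modulo $\mathfrak n^{m+1}$. Taking
coordinates in \eqref{coord} gives
\begin{equation}\label{mid}
\sum\pm\,\xi_\alpha(u_1)(u_2-1)\cdots(u_{m-1}-1)\,\eta_\beta(u_m)
\in\f^n+\mathfrak n^{m-1}.
\end{equation}
Let $\Pi$ act diagonally on the completed tensor algebra
$T=\prod_{l\ge0}M^{\otimes l}$. Define a Magnus-type homomorphism $\mu$ from
$\mathbb Z[F]$ to the skew group ring $T\otimes\kk[\Pi]$ by
$\mu(x)=(1+dx)\otimes\bar x$ on a basis of $F$. Since
$d(ff')=df+\bar f\,df'$, we have
$$\mu(f)=(1+df+\text{higher terms})\otimes\bar f\qquad(f\in F).$$
In particular, $\mu(\mathfrak n^{m-1})$ has no terms of tensor degree $m-2$.
Left multiplication by $\mu(f)-1$ raises the filtration of the modules
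$M^{\otimes l}\otimes\kk[\Pi]$, because $\Pi$ acts trivially on their graded
quotients and $M=M_1$. So all components of $\mu(\f^n)$ have filtration at
least $n$.

The component of tensor degree $m-2$ of the image of \eqref{mid} is
$\theta(\tau_{\alpha\beta})$, where
$$\theta:\ \kk[G]\otimes B\otimes\kk[H]\to B\otimes A,\qquad
g\otimes v\otimes h\mapsto gv\otimes gh .$$
Thus $\theta(\tau_{\alpha\beta})\in(B\otimes\kk[\Pi])_n$, and by \eqref{flat}
and \eqref{free} it lies in $(B\otimes A)_n$. The map $\theta$ has the
inverse $v\otimes gh\mapsto g\otimes g^{-1}v\otimes h$. This inverse
preserves filtrations, since $g\mapsto g\otimes g^{-1}$ sends $\Delta(G)^i$
into $\sum_p\Delta(G)^p\otimes\Delta(G)^{i-p}$. This proves \eqref{lead}.

\medskip\noindent
\emph{Step 2. Let $V(t)$ be the span of the $du$ with $u\in N(t)$. There are
a free $\kk$-module $\widetilde V$, a basis of it whose elements have types,
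and linear maps $\sigma:V\to\widetilde V$, $\phi:\widetilde V\to V$ with
$\phi\sigma=1$, such that:}
\begin{itemize}
\item[(i)] \emph{for $l\le n$, the modules $\sigma(P_l)$, $\sigma(W_l)$,
$\sigma(Q_l)$ lie in the span of the basis elements of type $(i,k,j)$ with
$i\ge l$, $k\ge l$, $j\ge l$ respectively;}
\item[(ii)] \emph{$\phi$ sends each basis element of type $t$ into $V(t)$.}
\end{itemize}

Consider $A$-modules $X$ with a chain of submodules
$X=X_1\supseteq\dots\supseteq X_n$ such that $IX_k\subseteq X_{k+1}$ for
$k<n$. Call an $A$-linear map $Y\to X$ a \emph{strict epimorphism} if it maps
each $Y_k$ onto $X_k$. Filter $M^\circ:=\kk[\Pi]/A$ by the images of the
$\Delta(\Pi)^k$. Then $\epsilon$ induces a strict epimorphism $M\to M^\circ$.

If $X$ is $M$ or $M^\circ$, then every strict epimorphism $Y\to X$ has an
$A$-linear section preserving filtrations. Indeed, by \eqref{free}, $X/X_n$
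is a filtered direct sum of modules $A/I^{n-k}$, each with its generator in
filtration $k$ and with the correspondingly shifted $I$-adic filtration.
Lifting the generators gives a filtered section $X/X_n\to Y/Y_n$. This lifts
to a section $X\to Y$, because $X$ is $A$-free and
$Y\to X\times_{X/X_n}Y/Y_n$ is onto.

Now let
$$\Psi=(M_R\otimes\kk[H])\oplus(\kk[G]\otimes M_S),\qquad
\Phi=\Psi\oplus\bigoplus_{l=1}^nA\otimes W_l ,$$
and let $\phi:\Phi\to M$ be the $A$-linear map extending the natural maps on
$M_R$, $M_S$ and the $W_l$. Put
$$\Phi_k=I^{k-1}\Psi\oplus\bigoplus_{l=1}^nI^{\max(k-l,0)}\otimes W_l .$$
For $1\le k\le n$ we have $\epsilon\phi(\Phi_k)=I^k=A\cap\Delta(\Pi)^k$ and
$W_k\subseteq\phi(\Phi_k)\subseteq M_k$. So $\phi(\Phi_k)$ is the kernel of
$M_k\to M^\circ$. Together with a filtered section of $M\to M^\circ$, the map
$\phi$ therefore gives a strict epimorphism $\Phi\oplus M^\circ\to M$. A
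filtered section of this epimorphism restricts to a map
$$\sigma:\ V\to\widetilde V:=\operatorname{Ker}(\epsilon\phi:\Phi\to A)$$
with $\phi\sigma=1$. Since the section is $A$-linear and filtered,
\begin{equation}\label{sec}
\sigma(P_l)\subseteq\Delta(G)^l\Phi,\qquad\sigma(W_l)\subseteq\Phi_l,\qquad
\sigma(Q_l)\subseteq\Delta(H)^l\Phi\qquad(1\le l\le n).
\end{equation}

We next construct the basis of $\widetilde V$. By Lemma \ref{pbw}(a), there
are decompositions into free $\kk$-modules
$\kk[G]=\bigoplus_{i=0}^{n+1}G_i$ and $V=\bigoplus_{i=0}^nV^R_i$ such that
$$\Delta(G)^l=\bigoplus_{i\ge l}G_i\quad(l\le n+1),\qquad
V\cap\Delta(G)^lM_R=\bigoplus_{i\ge l}V^R_i\quad(l\le n).$$
For $0\le i\le n$, choose $E^R_i\subseteq\Delta(G)^iM_R$ which $\epsilon$
maps isomorphically onto $G_{i+1}$. Then
$\Delta(G)^lM_R=\bigoplus_{i\ge l}(V^R_i\oplus E^R_i)$ for $l\le n$. Define
$H_j$, $V^S_j$, $E^S_j$ in the same way from $S$.

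The map $\epsilon\phi$ sends $E^R_i\otimes H_j$ and $G_i\otimes E^S_j$
isomorphically onto $G_{i+1}\otimes H_j$ and $G_i\otimes H_{j+1}$
respectively. Hence $\widetilde V$ is the direct sum of the following free
modules. We choose a basis in each, and give its elements the type shown.
$$
\begin{array}{ll}
V^R_i\otimes H_j\quad\text{and}\quad G_i\otimes V^S_j
 &(i,\ i+j+1,\ j),\\[3pt]
\operatorname{span}\{e\otimes\epsilon e'-\epsilon e\otimes e'\ :\
 e\in E^R_i,\ e'\in E^S_j\}\qquad&(i,\ i+j+2,\ j),\\[3pt]
G_i\otimes H_j\otimes W_l&(i,\ i+j+l,\ j).
\end{array}
$$
The three submodules of $\Phi$ in \eqref{sec} are sums of tensor products of
the chosen summands. A module in the second row projects injectively to both
$E^R_i\otimes H_{j+1}$ and $G_{i+1}\otimes E^S_j$. So \eqref{sec} gives (i).

To prove (ii), note that taking commutators with elements of $R$ and $S$ gives
$$\Delta(G)V(i,k,j)\subseteq V(i+1,k+1,j),\qquad
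\Delta(H)V(i,k,j)\subseteq V(i,k+1,j+1).$$
Lemma \ref{pbw}(b), applied to $R$, $S$ and $F$, gives
$V^R_i\subseteq V(i,i+1,0)$, $V^S_j\subseteq V(0,j+1,j)$ and
$W_l\subseteq V(0,l,0)$. This settles the first and third rows. For $r\in R$
and $s\in S$,
$$(\bar s-1)\,dr-(\bar r-1)\,ds=d(srs^{-1}r^{-1})\in V(0,2,0).$$
So $\phi$ sends the module in the second row into
$\Delta(G)^i\Delta(H)^jV(0,2,0)$, and (ii) follows.

\medskip\noindent
\emph{Step 3.} Let $w$ and $\tau$ be as in Step 1. By \eqref{lead} and (i),
all words of the Lie polynomial $\sigma^{\otimes m}(\tau)$ have depth at
least $n$. By Lemma \ref{lie}, it is a combination of admissible brackets.
Applying $\phi^{\otimes m}$ and (ii), we see that $\tau$ is a $\kk$-linear
combination of classes of commutators $[u_1,\dots,u_m]$ with $u_p\in N(t_p)$
and $(t_1,\dots,t_m)$ admissible. Since $K_n\subseteq D_n$, it follows that
$$w^q\in K_n\,(D_n\cap\gamma_{m+1}(N))$$
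for some positive integer $q$ invertible in $\kk$. We apply this for
$m=2,\dots,n+1$ in turn. The theorem follows from \eqref{easy} and the
inclusion $\gamma_{n+2}(N)\subseteq K_n$.
\end{proof}

\begin{cor}\label{cor}
The following hold for every $n\ge1$.

{\rm(a)} If $RS=F$, or if $N$ has finite index in $RS$, then
$D_n=\sqrt{K_n}$.

{\rm(b)} Let $RS=F$. If the lower central quotients of $F/R$ and $F/S$ of
weight at most $n$ are free abelian, then $D_n=K_n$. If they are finitely
generated and have no $p$-torsion, then $D_n/K_n$ has no $p$-torsion.

{\rm(c)} For every $R$, we have $F\cap(1+\rr\f^n\rr)=\sqrt{[F(n,R),\,R]}$.

{\rm(d)} For all $R$ and $S$, the subgroup $F\cap(1+\rr(\rr+\s)^n\s)$ is the
isolator of the subgroup $K_n$ formed with $RS$ in place of $F$.
\end{cor}

\begin{proof}
For (a) and (b), take $\kk=\mathbb Q$, $\mathbb Z$ or $\mathbb Z_{(p)}$. In
(c), the groups $G$ and $H$ are trivial, so only types $(0,k,0)$ occur in
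Step 2. The commutators found in Step 3 then lie in $[F(n,R),R]$, which is
contained in $C_n$. For (d), the coordinates of $w-1$, for $w\in N'$, lie in
$\mathbb Z[RS]$. This ring meets $(\rr+\s)^n$ in the $n$th power of its
augmentation ideal, so (a) applies to the free group $RS$.
\end{proof}

The general case can be reduced to the case $RS=F$. Choose groups
$\Gamma_1\supseteq F/R$ and $\Gamma_2\supseteq F/S$. Extend the natural map
$F\to\Gamma_1\times\Gamma_2$ to an epimorphism from a free group
$\widetilde F=F*F_0$. Let $\widetilde R$ and $\widetilde S$ be the kernels of
the resulting maps to $\Gamma_1$ and $\Gamma_2$, and let $\widetilde K_n$ be
the subgroup $K_n$ for the triple $(\widetilde F,\widetilde R,\widetilde S)$.
For $\Gamma_1=F/R$ and $\Gamma_2=F/S$ one can take $\widetilde F=F*F$, the
second factor being mapped by $f\mapsto(fR,1)$. One can also take $\Gamma_1$
and $\Gamma_2$ perfect, since every group embeds in a perfect group.

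\begin{theorem}\label{all}
For arbitrary normal subgroups $R,\,S$ of $F$ and every $n\ge1$,
$$F\cap(1+\rr\f^n\s)=F\cap\sqrt{\widetilde K_n}.$$
If $\Gamma_1$ and $\Gamma_2$ are perfect, then
$F\cap(1+\rr\f^n\s)=F\cap\widetilde K_n$.
\end{theorem}

\begin{proof}
We have $\widetilde R\widetilde S=\widetilde F$. By Corollary \ref{cor}(a),
(b), it suffices to show that $F\cap\widetilde D_n\subseteq D_n$, where
tildes refer to the new triple. By the Kurosh theorem, the subgroups
$R=F\cap\widetilde R$, $S=F\cap\widetilde S$ and $N=F\cap\widetilde N$ are
free factors of $\widetilde R$, $\widetilde S$ and $\widetilde N$. So an
element $w\in F\cap\widetilde D_n$ lies in $N\cap\widetilde N'=N'$, and
$w-1\in\rr\s$. Extend the bases of $R$ and $S$ to bases of $\widetilde R$ and
$\widetilde S$. By \eqref{coord}, the coordinates of $w-1$ lie in
$\mathbb Z[F]\cap\tilde\f^{\,n}=\f^n$. Hence $w\in D_n$.
\end{proof}

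\noindent{\bf Remark.} Put $N_{ij}=F(i,R)\cap F(j,S)$. Then
$[N_{nn},N]\subseteq C_n$ and $D_n\subseteq N_{nn}\cap N'$. The images of
$N_{ij}$ and $N_{n-j,n-i}$ in $N/N_{nn}$ commute. If $\iota_i$ is rationally
injective for $i<n$, then Theorem \ref{main} and Hopf's formula give a
natural isomorphism
$$\frac{F\cap(1+\rr\f^n\s)}{C_n}\ \cong\ \text{torsion subgroup of }\
\frac{H_2(N/N_{nn})}{\sum_{i,j}N_{ij}\wedge N_{n-j,n-i}},$$
where $\wedge$ denotes the span of the Pontryagin products. For $n=1$, the
right hand side is the group $L_1{\sf SP}^2$ computed in \cite{MP1}. We do
not obtain an expression for it in terms of derived functors when $n\ge2$.

\section{Examples}

We now construct elements of $D_n$ which are not in $\sqrt{K_n}$. In this
section $\kk=\mathbb Q$.

\begin{lemma}\label{elt}
{\rm(a)} Let $x\in R\cap\gamma_{n+1}(S)$ and $y\in S\cap\gamma_{n+1}(R)$.
Let $r\in R$ and $s\in S$ satisfy $rs\in\gamma_n(F)$. Then
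$[x,r,y][y,s,x]\in D_n$.

{\rm(b)} If $F$ is not cyclic, $S\ne1$ and $R\not\subseteq S$, then
$S\cap\gamma_c(R)\not\subseteq S'$ for every $c$.
\end{lemma}

\begin{proof}
(a) Put $u=[x,r]$ and $v=[y,s]$. By \eqref{comm},
$$u-1\equiv(x-1)(r-1)\bmod\rr\f^n,\qquad
v-1\equiv(s^{-1}-1)(y-1)\bmod\f^n\s .$$
The elements $x,y,u,v$ lie in $N\cap\gamma_n(F)$, and the products
$(y-1)(u-1)$ and $(v-1)(x-1)$ lie in $\rr\f^n\s$. So, modulo this ideal,
\begin{align*}
[u,y][v,x]-1&\equiv(u-1)(y-1)-(x-1)(v-1)\\
&\equiv(x-1)(r-s^{-1})(y-1)\equiv0 .
\end{align*}

(b) Otherwise $[S,R,\dots,R]\subseteq S'$, with $c$ copies of $R$, so $RS/S$
acts unipotently on $S/S'$ and fixes a non-zero element. Since $S/S'$ embeds
in a free $\mathbb Z[F/S]$-module, $RS/S$ is finite. A finite group acting
unipotently on a torsion-free abelian group acts trivially. But $F/S$ acts
faithfully on $S/S'$ (\cite{AL}, Theorem 1), a contradiction.
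\end{proof}

Since $N'/\gamma_3(N)=\Lambda^2(N/N')$, there is a homomorphism
$$\kappa:N'\to M_R\otimes\gr_1S,\qquad
[u,v]\mapsto du\otimes vS'-dv\otimes uS' ,$$
which kills $\gamma_3(N)$. For an admissible pair of types, $j_2=0$ implies
$i_1\ge n$, and $j_1=0$ implies $i_2\ge n$. Hence
\begin{equation}\label{kK}
\kappa(\sqrt{K_n})\subseteq\Delta(G)^nM_R\otimes\gr_1S .
\end{equation}
In Lemma \ref{elt}(a), the elements $x$, $[x,r]$ and $[y,s]$ lie in $S'$, so
\begin{equation}\label{kw}
\kappa([x,r,y][y,s,x])=(\bar r^{-1}-1)\,dx\otimes yS' .
\end{equation}

\begin{theorem}\label{converse}
Let $R$ and $S$ be non-trivial normal subgroups of a free group $F$. Then
$F\cap(1+\rr\f^n\s)=\sqrt{K_n}$ for all $n\ge1$ if and only if $\iota_i$ is
injective over $\mathbb Q$ for all $i\ge1$. If neither of $R,\,S$ contains
the other and $\iota_e$ is not injective, then the equality fails for $n=e+1$.
\end{theorem}

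\begin{proof}
Sufficiency is Theorem \ref{main}. Suppose that $\iota_e$ is not injective.
Then $\Pi$ is infinite, so $F$ is not cyclic. There are $g\in\gamma_e(G)$ and
$h\in\gamma_e(H)$ such that $gh\in\gamma_{e+1}(\Pi)$ and the class of $gh$ in
$\gr_e(G\times H)$ is non-zero. Both $D_n$ and $K_n$ are symmetric in $R$ and
$S$, so we may assume that the class of $g$ is non-zero. In particular,
$R\not\subseteq S$. Choose lifts $r\in R$ and $s\in S$ of $g$ and $h$ with
$rs\in\gamma_{e+1}(F)$, taking $s=1$ if $S\subseteq R$.

By Quillen's theorem, the graded ring of $\mathbb Q[G]$ is a domain, in which
$g^{-1}-1$ has a non-zero class of degree $e$. As $M_R$ is free, for
$v\in M_R$ we have
\begin{equation}\label{dom}
v\notin\Delta(G)^pM_R\ \Longrightarrow\
(g^{-1}-1)v\notin\Delta(G)^{p+e}M_R .
\end{equation}

Suppose that $S\not\subseteq R$, and put $n=e+1$. By Lemma \ref{elt}(b), we
can choose $x\notin R'$ and $y\notin S'$ in Lemma \ref{elt}(a). Then
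$dx\notin\Delta(G)M_R$. By \eqref{kK}, \eqref{kw} and \eqref{dom}, the
element $[x,r,y][y,s,x]$ of $D_n$ is not in $\sqrt{K_n}$.

Suppose now that $S\subseteq R$, so that $N=S$ and $r\in\gamma_{e+1}(F)$. Let
$p$ be maximal with $S\subseteq\gamma_p(R)$, and take
$x_0\in S\setminus\gamma_{p+1}(R)$. Since
$M_R/\Delta(G)^pM_R=\Delta(R)/\Delta(R)^{p+1}$, we have
$dx_0\notin\Delta(G)^pM_R$. Put
$$l=p+e+1,\qquad n=p+le=(l-1)(e+1),\qquad
x=[x_0,\underbrace{r,\dots,r}_{l}] .$$
Then $x\in F(n,R)$ by \eqref{comm}, whereas
$dx=(g^{-1}-1)^l\,dx_0\notin\Delta(G)^nM_R$ by \eqref{dom}. Choose
$y\in S\cap\gamma_{n+1}(R)$ outside $S'$. Then $[x,y]\in C_n\subseteq D_n$.
Modulo the right hand side of \eqref{kK}, we have
$\kappa([x,y])\equiv dx\otimes yS'\not\equiv0$. So $[x,y]\notin\sqrt{K_n}$.
\end{proof}

The larger subgroup $C_n$ does not give a formula valid for all pairs either.
Let $n\ge2$, let $F=F(a,b,c)$, and let $z=[b,c,\dots,c]$ have weight $n$. Put
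$$R=\langle a\rangle^F,\qquad S=\langle a^{-1}z\rangle^F .$$
Both $F/R$ and $F/S$ are free on $b,c$, and neither of $R,\,S$ contains the
other. By Lemma \ref{elt}, there are $x\notin R'$ and $y\notin S'$ as in part
(a), and
$$w=[x,\,a,\,y][y,\,a^{-1}z,\,x]\in F\cap(1+\rr\f^n\s).$$
An element of $S$ in which $a$ has exponent sum $-k$ is congruent to $z^k$
modulo $R\gamma_{n+1}(F)$. So $a$ has exponent sum zero in every element of
$N$, and therefore $\bar a^{-1}-1\notin\Delta(\Pi)^2$.

Put $J=\mathbb Q[G]\cap\Delta(\Pi)^2$. If $u\in N\cap F(2,R)$, then
$u-1\in\f^2\rr$, and so $du\in JM_R$. As in \eqref{kK}, it follows that
$\kappa(\sqrt{C_2})\subseteq JM_R\otimes\gr_1S$. Since $x\notin R'$, some
coefficient of $dx$ in the basis $\{dr_\alpha\}$ has non-zero augmentation.
By \eqref{kw}, $\kappa(w)\notin JM_R\otimes\gr_1S$. Thus $w$ has infinite
order modulo $C_2$, and hence modulo its subgroups $C_n$ and $K_n$.

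\end{document}
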